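\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,natbib,enumerate,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.} }
\newcommand{\pclaim}[1]{\par\smallskip\noindent\emph{Proof of Claim #1.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\cP}{\mathcal P}

\title{Small Obstructions and Strategy-Proofness\\in Many-to-Many Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When doctors may sign several contracts, stability conflicts with strategy-proofness. We determine when this conflict is negligible in a large market. Call a set of contracts an obstruction if the market restricted to it has no stable and strategy-proof mechanism. Suppose that either hospitals are responsive, with arbitrary capacities, or all agents have boundedly many contracts and arbitrary substitutable preferences. We prove that exactly strategy-proof mechanisms can be asymptotically stable at all profiles, for every bound on the length of doctors' lists, if and only if disjoint obstructions of each fixed size are few relative to the number of doctors. One explicit family of mechanisms succeeds whenever any mechanism does. Its limit coincides with deferred acceptance in every market that has a stable and strategy-proof mechanism. We give explicit rates for markets without short cycles, markets with large capacities, sparse random markets, and unitary preferences.
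\end{abstract}

\section{Introduction}

Deferred acceptance owes much of its success to being both stable and strategy-proof for applicants. The second property is lost as soon as an applicant may hold two positions. A student who takes one course can push out a classmate, whose next application pushes the first student out of a course she likes better. She then gains by concealing her interest in the first course, and no stable mechanism can prevent this.

\citet{AMP} ask whether such manipulations are at least not obvious, and find that the answer depends on the contractual structure. The literature on large markets asks whether they are rare. Both approaches keep stability and weaken the incentive requirement. We keep the incentive requirement in full and ask how much stability must be given up. Our mechanisms make truth-telling a dominant strategy and never exceed a capacity. Their guarantees do not rely on a distribution of doctors' preferences. We measure instability by the number of unsigned contracts that hospitals would choose if every doctor applied for everything she wants.

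There is one evident source of loss. Call a set of contracts an \emph{obstruction} if the market restricted to it has no stable and strategy-proof mechanism. If a market contains many disjoint small obstructions, every strategy-proof mechanism must lose something in a fixed fraction of them. Our main result, Theorem~\ref{thm:main}, says that \emph{asymptotically this is the only source of loss}. Let $n$ be the number of doctors, and let $\nu_r$ be the largest number of disjoint obstructions with at most $r$ contracts each. Strategy-proofness is compatible with instability $o(n)$, for every bound on list length, if and only if
\[
\nu_r=o(n)\qquad\text{for every } r.
\]
This holds for all markets with responsive hospitals, whatever their capacities, rankings and feasible contracts. It also holds for arbitrary substitutable hospitals when each agent has boundedly many contracts. In both cases doctors have arbitrary substitutable preferences and may sign several contracts with one hospital.

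Sufficiency is not a matter of deleting the obstructions. Large obstructions can remain everywhere after the small ones are gone, as in a market with a few large hospitals open to all doctors. We use a recursive mechanism. To decide whether a doctor may sign a contract, suppose that she applies unconditionally for it and for any other contracts she could list. Solve the market for the remaining doctors by the same rule, and check that the hospital still chooses the contract. This mechanism is strategy-proof and individually rational in every market, and it is stable whenever any strategy-proof mechanism is (Theorem~\ref{thm:mech}). The main work is to show that the caution built into the recursion does not compound.

Special cases come with explicit rates. If rejection cycles are longer than $t$, instability is at most a fraction $1/t$ of the acceptable contracts, and this order is optimal. If capacities are at least $q$ and doctors are size monotone, the fraction is of order $q^{-1/2}$ at most (Theorem~\ref{thm:rates}). Under unitary preferences, alternative contracts between one doctor and one hospital need not be counted as cycles (Theorem~\ref{thm:unitary}).

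Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} constructs the mechanism, derives the rates, proves the characterization, and treats unitary preferences. Section~\ref{sec:final} discusses the limits of the results.

\subsection{Relation to the literature}

We use the model of \citet{hk17} with the information structure of \citet{AMP}: hospitals' preferences are known and only doctors are strategic. The latter paper applies the criterion of \citet{tm20}. It shows that a pair of competing contracts makes every stable mechanism obviously manipulable, and that doctor-proposing deferred acceptance is not obviously manipulable under unitary preferences. In our terms, competing contracts form an obstruction of size two.

The conflict itself goes back to \citet{roth85}. Building on \citet{ergin02}, \citet{kojima13} shows that, with responsive priorities and no contracts, a stable and strategy-proof mechanism exists exactly when priorities are essentially homogeneous; see also \citet{rmt21}. These are the closest antecedents of Theorem~\ref{thm:main}. Their conditions exclude cycles of every length and are very restrictive. We show that, up to a vanishing loss, only short cycles through small hospitals matter, and only when there are many of them.

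\citet{im05} and \citet{kp09} use rejection chains to prove that few agents can manipulate in random markets. \citet{ab19} prove approximate incentive compatibility with finitely many types. \citet{kmrw15} hold back seats at large schools to obtain approximate truthfulness at all profiles, for unit-demand students and a school-optimal target. We borrow that device. In all these papers incentives are approximate, whereas ours are exact.

Several other ingredients have precedents. \citet{fkps10} and \citet{hmv13} show that truncating deferred acceptance gives an almost stable one-to-one matching, and our telescoping argument follows theirs. \citet{aasy25} compute stable matchings on trees by message passing. Our recursion resembles the self-avoiding-walk construction of \citet{weitz06}. The description of strategy-proof mechanisms by menus is due to \citet{hammond79}. Quasi-stability is adapted from \citet{brr97} and \citet{bonifacio24}, the fixed-point formulation from \citet{fleiner03} and \citet{hm05}, and the first claim in the proof of Theorem~\ref{thm:mech} from \citet{hirata17}.

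\section{Preliminaries}\label{sec:model}

\subsection{Matching with contracts and instability}

A \textbf{market} has a set $D$ of $n$ doctors, a finite set $H$ of hospitals with fixed preferences, and a finite set $X$ of contracts. Contract $x$ names a doctor $x_D$ and a hospital $x_H$. For $Y\subseteq X$, $Y_i$ is the set of contracts in $Y$ that name agent $i$. Agent $i$ strictly ranks the subsets of $X_i$ according to $P_i$, and $C_i(Y)$ is the best subset of $Y_i$. We write $C_D$ and $C_H$ for the unions of the choices on each side.

All preferences are \textbf{substitutable}: if $x\in Y\subseteq Z$ and $x\in C_i(Z)$, then $x\in C_i(Y)$. Choices are \emph{consistent}, meaning that $C_i(Y)\subseteq Z\subseteq Y$ implies $C_i(Z)=C_i(Y)$. They are therefore \emph{path independent}, meaning that $C_i(Y\cup Z)=C_i(C_i(Y)\cup Z)$. A preference is \textbf{size monotone} if $Y\subseteq Z$ implies $|C_i(Y)|\le|C_i(Z)|$.

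A market is \textbf{responsive} if each hospital $h$ has a capacity $q_h\ge1$ and a strict ranking of $X_h$, and chooses the $q_h$ highest available contracts, or all of them if there are fewer. (Contracts that a hospital would never accept are omitted from $X$.) Responsive hospitals are size monotone. A market is \textbf{$\Delta$-bounded} if $|X_i|\le\Delta$ for every agent $i$.

Given a profile $P=(P_d)_{d\in D}$, let $A(P)=\{x:x\in C_{x_D}(\{x\})\}$ be the set of contracts acceptable to doctors. For $L\in\{1,2,\dots,\infty\}$, let $\cP^L$ be the set of substitutable profiles with $|A(P)_d|\le L$ for every $d$. Thus $\cP^\infty$ is the full substitutable domain. Which contracts a doctor finds acceptable is her private information.

An allocation $Y\subseteq X$ is \textbf{individually rational} if $C_D(Y)=C_H(Y)=Y$. It is \textbf{stable} if, in addition, no nonempty $Z\subseteq X\setminus Y$ satisfies $Z\subseteq C_D(Y\cup Z)\cap C_H(Y\cup Z)$. Such a $Z$ is said to block $Y$.

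For $M,F\subseteq X$, define
\[
O(P,M)=\{x: x\in C_{x_D}(M\cup\{x\})\},\qquad
\Gamma(F)=\{x: x\in C_{x_H}(F\cup\{x\})\}.
\]
The first set contains the offers that doctors would make if they had access to $M$. The second contains the contracts that hospitals would accept when facing the offers $F$. By substitutability, both $O(P,\cdot)$ and $\Gamma$ are decreasing. Moreover, $O(P,\varnothing)=A(P)$, $C_D(M)=M\cap O(P,M)$, and $C_H(F)=F\cap\Gamma(F)$. Path independence gives $O(P,C_D(M))=O(P,M)$, and hence
\begin{equation}\label{eq:irrelevant}
M\cap O(P,M)\subseteq M'\subseteq M\quad\Longrightarrow\quad O(P,M')=O(P,M).
\end{equation}
If hospitals are size monotone and $F\subseteq F'$, then
\begin{equation}\label{eq:lipschitz}
|C_H(F)\setminus C_H(F')|\le|C_H(F')\setminus C_H(F)|\le|F'\setminus F|,
\end{equation}
where the second inequality follows from substitutability. Comparing two arbitrary sets with their union then gives $|C_H(F)\triangle C_H(F')|\le2|F\triangle F'|$.

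\begin{definition}
The \textbf{instability} of an individually rational allocation $Y$ at $P$ is
\[
I(P,Y)=|C_H(O(P,Y))\setminus Y|.
\]
The allocation is \textbf{quasi-stable} if $Y\subseteq C_H(O(P,Y))$.
\end{definition}

At a quasi-stable allocation, no hospital would drop a signed contract even if it received all the offers that doctors wish to make. In a responsive market, its instability is the number of vacant seats that these offers could fill.

The map $M\mapsto\Gamma(O(P,M))$ is increasing. By Tarski's theorem it has a greatest fixed point $G(P)$, which contains every $M$ with $M\subseteq\Gamma(O(P,M))$. Let $DDAM(P)=C_D(G(P))$. Part (b) below identifies this with the outcome of doctor-proposing deferred acceptance.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item An individually rational $Y$ is stable if and only if $I(P,Y)=0$. In that case $C_H(O(P,Y))=Y$.
\item $DDAM(P)$ is stable, and every doctor weakly prefers it to every quasi-stable allocation, and so to every stable allocation.
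\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $F=O(P,Y)\supseteq Y$. Each contract in $C_H(F)\setminus Y$ blocks $Y$ on its own. Conversely, let $C_H(F)\subseteq Y$. Any blocking set $Z$ lies in $F$, so consistency gives $C_H(Y\cup Z)=C_H(F)\subseteq Y$, a contradiction. Consistency also gives $C_H(F)=C_H(Y)=Y$.

(b) Put $Y=DDAM(P)$ and $F=O(P,G(P))=O(P,Y)$. Then $Y=\Gamma(F)\cap F=C_H(F)$, so $Y$ is individually rational and stable. A quasi-stable $Y'$ satisfies $Y'\subseteq\Gamma(O(P,Y'))$, and hence $Y'\subseteq G(P)$.
\end{proof}

\begin{remark}
The proof of (a) applies hospital by hospital. In a $\Delta$-bounded market, the number of blocking contracts therefore lies between $I$ and $\Delta I$. In any market, a quasi-stable $Y$ with small instability is close to a stable allocation of a nearby profile. To see this, add to $Y$ the $I$ contracts of $C_H(O(P,Y))\setminus Y$, and let each doctor named in them always accept exactly her contracts in $O(P,Y)$. The resulting allocation is stable by (a).
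\end{remark}

\subsection{Mechanisms and obstructions}

A \textbf{mechanism} on $\cP^L$ assigns an individually rational allocation to each profile. It is \textbf{strategy-proof} if no doctor ever obtains a better set by misreporting. A \textbf{random mechanism} assigns a lottery over individually rational allocations. It is strategy-proof if each doctor's truthful lottery first-order stochastically dominates her lottery under any other report. It is stable if it selects only stable allocations. A report-independent lottery over strategy-proof mechanisms has a stronger property: truth-telling remains dominant after the draw is revealed. Our positive results use only such lotteries, while our lower bound covers all random mechanisms.

For $X'\subseteq X$, the \textbf{submarket} $X'$ consists of these contracts and the agents they name, with preferences restricted to subsets of $X'$. Capacities are unchanged.

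\begin{definition}
A set $X'\subseteq X$ is an \textbf{obstruction} if the submarket $X'$ has no stable and strategy-proof mechanism on its full substitutable domain. We denote by $\nu_r$ the largest number of obstructions with at most $r$ contracts each, no two of which name a common agent.
\end{definition}

\begin{example}[One doctor]\label{ex:one}
A hospital of capacity one ranks $v$ above $w$, and both contracts name $d$. If $d$ has the preference $\{v,w\},\{w\},\{v\},\varnothing$, the only stable allocation is $\{v\}$. If she accepts only $w$, it is $\{w\}$. Thus $\{v,w\}$ is an obstruction. These are the competing contracts of \citet{AMP}.
\end{example}

\begin{example}[Two doctors]\label{ex:two}
Doctor $d_i$ has contracts $x_i,y_i$ for $i=1,2$. One hospital of capacity one ranks $y_1$ above $x_2$, and another ranks $y_2$ above $x_1$. Let $d_2$ have the preference $\{x_2\},\{y_2\},\varnothing$ and $d_1$ the preference $\{x_1,y_1\},\{x_1\},\{y_1\},\varnothing$. The only stable allocation is $\{y_1,y_2\}$. If $d_1$ accepts only $x_1$, it is $\{x_1,x_2\}$. The four contracts form an obstruction.
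\end{example}

\begin{example}[Capacities matter]\label{ex:three}
Let each doctor have one contract with each hospital. With $n$ even and $n$ hospitals of capacity one, half ranking the doctors in one order and half in the reverse order, Example~\ref{ex:two} gives $\nu_4\ge n/2$. If instead all capacities are at least $r$, then $\nu_r=0$ for any rankings, because no hospital rejects anything in a submarket with at most $r$ contracts.
\end{example}

\section{Main Results}\label{sec:main}

We first construct the mechanisms. We then bound their instability in two special cases, whose arguments are combined in the characterization. The last subsection concerns unitary preferences.

\subsection{A Canonical Strategy-Proof Mechanism}

Fix $L$. A \textbf{menu system} is a map $M:\cP^L\to2^X$ such that $M(P)_d$ does not depend on $P_d$. It lets each doctor choose from her menu, giving $C_D(M(P))$. If this is always individually rational, we call it a \textbf{menu mechanism}. Every menu mechanism is strategy-proof.

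A doctor's preference is \textbf{rigid} with set $B\subseteq X_d$ if $C_d(Y)=Y\cap B$ for all $Y$. She then offers exactly $B$, whatever her menu. For each $d$ and $B$ with $|B|\le L$, fix such a preference, and let $P^{d,B}$ be the profile $P$ with $P_d$ replaced by it. Define an operator on menu systems by
\[
\begin{split}
(TM)(P)_d=\bigl\{x\in X_d:\ &x\in C_H\bigl(O(P^{d,B},M(P^{d,B}))\bigr)\\
&\text{for all }B\subseteq X_d\text{ with }x\in B\text{ and }|B|\le L\bigr\}.
\end{split}
\]
Since $x\in B$ is always offered at $P^{d,B}$, we may replace $C_H$ by $\Gamma$ here. Hence $T$ is increasing. Set
\[
M^0=\varnothing,\quad M^{s+1}=TM^s,\quad O^s(P)=O(P,M^s(P)),\quad \Phi^s(P)=C_D(M^s(P)),
\]
and let $\Phi=\Phi^n$. The menus $M^s(P)$ increase with $s$, and the offer sets $O^s(P)$ decrease.

\begin{lemma}\label{lem:menus}
Let $P\in\cP^L$ and $s\ge0$.
\begin{enumerate}[(a)]
\item If $\bar P=P^{d,A(P)_d}$, then $M^s(\bar P)\subseteq M^s(P)$ and $O^s(P)\subseteq O^s(\bar P)$.
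\item $M^{s+1}(P)\cap O^s(P)\subseteq C_H(O^s(P))$.
\item $T^nN=M^n$ for every menu system $N$. In particular, $M^s=M^n$ for $s\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inclusion implies the second, because $d$ offers all of $A(P)_d$ at $\bar P$. We prove the first by induction on $s$, for all $P$ at once. It is trivial for $s=0$, and $d$'s own menu is the same at both profiles. Let $x\in M^{s+1}(\bar P)_i$ with $i\ne d$, and let $x\in B\subseteq X_i$ with $|B|\le L$. The induction hypothesis at $P^{i,B}$ gives $x\in O^s(P^{i,B})\subseteq O^s(\bar P^{i,B})$. The contract $x$ is chosen from the larger set, and hence from the smaller. Thus $x\in M^{s+1}(P)$.

(b) Let $x$ belong to the left side, and put $d=x_D$. Taking $B=A(P)_d$ in the definition of $T$ gives $x\in C_H(O^s(\bar P))$. Now apply (a) and substitutability.

(c) We show that $(T^sN)(P)_d$ does not depend on $N$ if fewer than $s$ doctors other than $d$ are nonrigid at $P$. The offers at $P^{d,B}$ depend only on the menus of nonrigid doctors. If $s=1$, there are none. If $s>1$, each of them faces fewer than $s-1$ other nonrigid doctors at $P^{d,B}$, so induction applies. Take $s=n$.
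\end{proof}

\begin{theorem}\label{thm:mech}
In every market and for every $L\le\infty$:
\begin{enumerate}[(a)]
\item Each $\Phi^s$ is a quasi-stable and strategy-proof mechanism.
\item At every profile, every doctor weakly prefers $\Phi$ to any quasi-stable menu mechanism.
\item If some random mechanism on $\cP^L$ is stable and strategy-proof, then $\Phi=DDAM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Y=\Phi^s(P)=M^s(P)\cap O^s(P)$. Then $O(P,Y)=O^s(P)$, and Lemma~\ref{lem:menus}(b) gives $Y\subseteq C_H(O(P,Y))$. By substitutability $C_H(Y)=Y$. Hence $\Phi^s$ is a quasi-stable menu mechanism.

(b) Let $N$ be the menu system of such a mechanism, and let $x\in N(P)_d$. At any $P^{d,B}$ with $x\in B$, doctor $d$ receives $x$. Quasi-stability at these profiles gives $x\in(TN)(P)$. Thus $N\subseteq TN\subseteq\dots\subseteq T^nN=M^n$.

(c) Let $\psi$ be stable and strategy-proof. By the definition of $G$,
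\begin{equation}\label{eq:G}
O(Q,G(P))\subseteq O(P,G(P))\quad\Longrightarrow\quad G(P)\subseteq G(Q).
\end{equation}
In particular,
\begin{equation}\label{eq:keep}
B\subseteq DDAM_d(P)\quad\Longrightarrow\quad DDAM_d(P^{d,B})=B.
\end{equation}

\claim{1} $\psi=DDAM$.

\pclaim{1} We use induction on $|A(P)|$. Let $Y=DDAM(P)$, and let $Z$ be in the support of $\psi(P)$. If $Y_d=A(P)_d$, then $Z_d\subseteq Y_d$. Otherwise, by \eqref{eq:keep} and the induction hypothesis, $d$ receives $Y_d$ for sure at $P^{d,Y_d}$. Strategy-proofness makes $Z_d$ at least as good as $Y_d$, so $Z_d=Y_d$ by Lemma~\ref{lem:basic}(b). Therefore $C_H(O(P,Z))=Z\subseteq Y\subseteq O(P,Z)$, and consistency gives $Z=C_H(Y)=Y$. \done

\claim{2} $DDAM$ is a menu mechanism.

\pclaim{2} Let $N(P)_d=\{x\in X_d:x\in DDAM(P^{d,\{x\}})\}$. By \eqref{eq:keep}, $DDAM(P)\subseteq N(P)\cap A(P)$. Take $x\in N(P)_d\cap A(P)$. Let $Q$ differ from $P$ only in that $d$ is rigid with set $A(P)_d$ and prefers $\{x\}$ to every set without $x$. Additive values with a large value on $x$ give such a preference. Since $d$ can obtain $\{x\}$ and $DDAM$ is strategy-proof by Claim 1, we have $x\in DDAM(Q)\subseteq G(Q)$. By \eqref{eq:G} with the two profiles exchanged, $G(Q)\subseteq G(P)$. Hence $DDAM(P)\subseteq N(P)\cap A(P)\subseteq G(P)$. Unacceptable contracts are never chosen, so consistency gives $C_D(N(P))=DDAM(P)$. \done

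By (b) and Lemma~\ref{lem:basic}(b), every doctor weakly prefers each of $\Phi$ and $DDAM$ to the other. They therefore coincide.
\end{proof}

We will repeatedly use the formula
\begin{equation}\label{eq:I}
I(P,\Phi^s(P))=|C_H(O^s(P))\setminus M^s(P)|=|C_H(O^s(P))|-|C_D(M^s(P))|,
\end{equation}
whose second equality follows from quasi-stability.

\begin{remark}\label{rem:size}
If the hospitals and all preferences in $P$ are size monotone, the right side of \eqref{eq:I} is nonincreasing in $s$. At such profiles, every bound on the average instability of several $\Phi^s$ also holds for the deterministic mechanism $\Phi$.
\end{remark}

\subsection{Long Cycles and Large Capacities}

A contract $y$ \textbf{displaces} $x$ if $x\in\Gamma(F)\setminus\Gamma(F\cup\{y\})$ for some $F$. The two contracts are then distinct and name the same hospital $h$. In a responsive market, $y$ displaces $x$ exactly when $y$ outranks $x$ and at least $q_h$ contracts outrank $x$.

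\begin{definition}
A \textbf{cycle} of length $\ell$ is a sequence of pairs of contracts $(x_1,y_1),\dots,(x_\ell,y_\ell)$ such that $x_i$ and $y_i$ name the same doctor, $y_i$ displaces $x_{i+1}$ with indices modulo $\ell$, and $x_i\ne y_i$ for all but at most one $i$.
\end{definition}

Examples~\ref{ex:one} and~\ref{ex:two} are cycles of lengths one and two. A report needs a cycle in order to affect the reporting doctor's own opportunities.

\begin{lemma}\label{lem:local}
Suppose that the submarket $X^\circ$ has no cycle of length at most $t$. Fix sets $E^0,E^1,\dots\subseteq X$, and define $N^0(Q)=\varnothing$ and
\begin{equation}\label{eq:N}
F^s(Q)=O(Q,N^s(Q)),\qquad N^{s+1}(Q)=E^s\cup\bigl(X^\circ\cap\Gamma(X^\circ\cap F^s(Q))\bigr).
\end{equation}
For $s\le t$, the set $N^s(Q)_d$ does not depend on $Q_d$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ differ only for $d$, and let $x\in N^s(Q)\triangle N^s(Q')$. Then $x\in X^\circ$, and some $y$ that displaces $x$ in $X^\circ$ lies in $F^{s-1}(Q)\triangle F^{s-1}(Q')$. Either $y_D=d$, or a contract $x'\ne y$ of doctor $y_D$ lies in $N^{s-1}(Q)\triangle N^{s-1}(Q')$. In the second case, repeat the argument with $x'$. Since $N^0$ is constant, we reach a contract of $d$ within $s$ steps. If $x_D=d$, this produces a cycle of length at most $s$, a contradiction.
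\end{proof}

For a responsive hospital and an integer $\sigma\le q_h$, write $x\in\Gamma^\sigma(F)$ if fewer than $q_h-\sigma$ contracts of $F_h$ outrank $x\in X_h$. Thus $\Gamma^\sigma$ holds back $\sigma$ seats. The cost of doing so is
\begin{equation}\label{eq:hold}
|C_h(F)\setminus\Gamma^\sigma(F)|=\min\{|F_h|,q_h\}-\min\{|F_h|,q_h-\sigma\}\le\frac{\sigma|F_h|}{q_h}.
\end{equation}

\begin{theorem}\label{thm:rates}
Let $L\le\infty$ and $P\in\cP^L$.
\begin{enumerate}[(a)]
\item If the market has no cycle of length at most $t$, then
\[
\frac1t\sum_{s=0}^{t-1}I(P,\Phi^s(P))\le\frac{|A(P)|}{t}.
\]
\item Suppose that the market is responsive, all capacities are at least $q$, and each doctor--hospital pair has at most $k$ contracts. If the preferences in $P$ are size monotone, then
\[
I(P,\Phi(P))\le3\sqrt{k/q}\;|A(P)|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use \eqref{eq:N} with $X^\circ=X$ and $E^s=\varnothing$. For $s<t$, Lemma~\ref{lem:local} gives $\Gamma(F^s(Q^{d,B}))_d=N^{s+1}(Q)_d$ for all $Q$, $d$ and $B$. Hence $N^{s+1}=TN^s$, and $M^s=N^s$ for $s\le t$. It follows that $C_H(O^s(P))\subseteq M^{s+1}(P)$ for $s<t$. By \eqref{eq:I},
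\[
I(P,\Phi^s(P))\le|A(P)\cap(M^{s+1}(P)\setminus M^s(P))|.
\]
These sets are disjoint subsets of $A(P)$, which proves the bound.

(b) Assume $q>9k$, since otherwise the bound is trivial. Put $t=\lceil\sqrt{q/k}\rceil$ and $\sigma=tk\le2\sqrt{qk}<q$. Define $N^0=\varnothing$, $F^s=O(P,N^s)$ and $N^{s+1}=\Gamma^\sigma(F^s)$. The sets $N^s$ increase.

We show by induction on $s\le t$ that $N^s\subseteq M^s(Q)$ whenever $Q$ differs from $P$ for at most $t-s$ doctors. This is trivial for $s=0$. Let $x\in N^{s+1}_d$, let $Q$ differ from $P$ for at most $t-s-1$ doctors, and let $Q'=Q^{d,B}$ with $x\in B$. The induction hypothesis gives $O^s(Q')\subseteq O(Q',N^s)$. At each hospital, the latter set has at most $tk=\sigma$ contracts outside $F^s$. Since $x\in\Gamma^\sigma(F^s)$, we get $x\in\Gamma(O^s(Q'))$. Thus $x\in M^{s+1}(Q)$.

In particular, $N^s\subseteq M^n(P)$. For $s<t$, size monotonicity, \eqref{eq:I} and \eqref{eq:hold} give
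\[
I(P,\Phi(P))\le|C_H(F^s)|-|F^s\cap N^s|\le\frac{\sigma|A(P)|}{q}+|F^s\cap(N^{s+1}\setminus N^s)|.
\]
Averaging over $s$ yields the bound $(\sigma/q+1/t)|A(P)|\le3\sqrt{k/q}\,|A(P)|$.
\end{proof}

The \textbf{partner graph} of a market joins $d$ and $h$ by one edge if $X_d\cap X_h\ne\varnothing$.

\begin{corollary}\label{cor:random}
Fix $a\ge2$. Suppose that each of at most $an$ hospitals independently draws a set of at most $a$ doctors and has one contract with each of them. Suppose that it draws any two given doctors together with probability at most $a/n^2$. Whatever the hospitals' substitutable preferences, each realized market has a lottery over strategy-proof mechanisms on $\cP^\infty$ whose worst-case expected instability is $O(n/\log n)$ on average over markets.
\end{corollary}

\begin{proof}
The expected number of cycles of the partner graph with $\ell$ doctors is at most $n^\ell(an)^\ell(a/n^2)^\ell=a^{2\ell}$. For large $n$, let $t=\lfloor(\log_an)/4\rfloor$, and let $Z$ contain one contract from each graph cycle with at most $t$ doctors. Then $\mathbb E|Z|\le2\sqrt n$.

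A cycle of length at most $t$ in the submarket $X\setminus Z$ would give a walk of at most $2t$ edges that returns to its start and never uses an edge twice in succession. Such a walk contains a graph cycle, so there is none. Apply Theorem~\ref{thm:rates}(a) to $X\setminus Z$. Since $C_H(F)\setminus Z\subseteq C_H(F\setminus Z)$ for all $F$, restoring $Z$ adds at most $|Z|$ to instability. The total is at most $a^2n/t+|Z|$.
\end{proof}

Reading doctors as colleges and hospitals as students, this covers the uniform version of the random markets of \citet{im05} and \citet{kp09}. Truth-telling is then exactly dominant for every college.

\subsection{Small Obstructions and Asymptotic Stability}

We now bound the cost of strategy-proofness from both sides in terms of $\nu_r$.

\begin{theorem}\label{thm:lower}
For each $r$ there is $\gamma_r>0$ such that, in every market, every strategy-proof random mechanism on $\cP^r$ has expected instability at least $\gamma_r\nu_r$ at some profile.
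\end{theorem}

\begin{proof}
The strategy-proof random mechanisms of an obstruction form a compact set. By Theorem~\ref{thm:mech}(a) and (c), none of them is stable. Their expected instability at a uniformly random profile therefore has a positive minimum. Up to relabeling there are finitely many obstructions with at most $r$ contracts. Let $\gamma_r$ be a positive lower bound for these minima.

Take $\nu_r$ obstructions as in the definition of $\nu_r$, and draw a uniform profile independently in each. Extend each preference by ranking last all sets that use contracts outside the doctor's obstruction. Let the remaining doctors accept nothing. The resulting profile lies in $\cP^r$, and its instability is the sum of the instabilities within the obstructions. Conditional on the draws in the other obstructions, the given mechanism induces a strategy-proof random mechanism on each one. Each therefore contributes at least $\gamma_r$ in expectation.
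\end{proof}

For responsive markets, short cycles yield small obstructions. The argument extends Example~\ref{ex:two}, in the spirit of \citet{ergin02} and \citet{kojima13}.

\begin{lemma}\label{lem:cycle}
A responsive market with capacities at most $K$ and a cycle of length at most $t$ contains an obstruction with at most $t(K+1)$ contracts.
\end{lemma}

\begin{proof}
Take a shortest cycle. Let $d_i$ be the doctor of $x_i,y_i$, and let $h_i$ be the hospital of $y_i,x_{i+1}$.

The hospitals are distinct. Otherwise, take $i\ne j$ with $h_i=h_j$ and $y_i$ ranked at least as high as $y_j$. Then $y_i$ displaces $x_{j+1}$, and deleting the pairs $i+1,\dots,j$, in cyclic order, gives a shorter cycle. It follows that the $2\ell$ contracts are distinct. The doctors are also distinct: if $d_i=d_j$ with $i<j$, then $(x_j,y_i),(x_{i+1},y_{i+1}),\dots,(x_{j-1},y_{j-1})$ is a shorter cycle.

At each $h_i$, select $q_{h_i}-1$ contracts other than $y_i$ that outrank $x_{i+1}$, and call them fillers. Let $X'$ consist of the cycle and the fillers. In $X'$, hospital $h_i$ has $q_{h_i}+1$ contracts, of which $x_{i+1}$ is the lowest.

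Let every doctor always choose her available fillers. For $i\ge2$, let $d_i$ also choose $x_i$ if it is available, and otherwise $y_i$. Let $d_1$ be rigid with all her contracts, and let her prefer every set with $x_1$ to every set without it. These preferences are substitutable and size monotone.

By Lemma~\ref{lem:basic}(a), a stable allocation contains all fillers, and contains each $y_i$ that is offered. It contains $x_{i+1}$, which is always offered, exactly when $y_i$ is not offered. If $d_1$ is truthful, she offers $y_1$. Then $x_2$ is rejected, $y_2$ is offered, and so on, until $x_1$ is rejected. If she declares $y_1$ unacceptable, then $x_2$ is signed, $y_2$ is not offered, and so on, until $x_1$ is signed. Every stable mechanism on $X'$ is therefore manipulable.
\end{proof}

\begin{remark}\label{rem:tight}
Under a strategy-proof random mechanism, $d_1$ gets $x_1$ at least as often at the first of these two profiles as at the second. The two probabilities of instability thus add up to at least one. Now take disjoint cycles of length $t+1$ with unit capacities, and draw one of the two profiles independently in each. Expected instability is at least $|X|/(4t+4)$. Hence Theorem~\ref{thm:rates}(a) is optimal up to a constant factor.
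\end{remark}

The next theorem is the central estimate. Its constants depend neither on the size of the market nor, in the responsive case, on the capacities.

\begin{theorem}\label{thm:upper}
Consider the class of responsive markets, or the class of $\Delta$-bounded markets for some $\Delta$. For all positive integers $L$ and $t$, there are $r$, $c$ and $s_1,\dots,s_t$ such that, for every market in the class and every $P\in\cP^L$,
\[
\frac1t\sum_{j=1}^{t}I(P,\Phi^{s_j}(P))\le\frac{2|A(P)|}{t}+c\,\nu_r .
\]
\end{theorem}

\begin{proof}
\textit{Responsive markets.} Put
\[
\sigma=t(2L)^{t+1},\qquad K=t\sigma(2L)^t,\qquad r=t(K+1),\qquad s_j=j-1.
\]
Fix $P$. We compare the menus $M^s$ with a reference process that avoids the small obstructions and holds back $\sigma$ seats at each large hospital. This process depends on $P$, but it is used only in the analysis.

Take $\nu_r$ obstructions as in the definition of $\nu_r$, and let $U$ be the set of agents they name. It contains at most $r\nu_r$ doctors and at most $r\nu_r$ hospitals. Call $h$ \emph{large} if $q_h>K$, and \emph{small} otherwise. Call a small hospital \emph{closed} if it belongs to $U$ or has a contract in $A(P)$ with a doctor in $U$. At most $(L+1)r\nu_r$ hospitals are closed.

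Among the contracts of doctors outside $U$, let $X^+$ be those with large hospitals, and let $X^\circ$ be those with small hospitals that are not closed. By Lemma~\ref{lem:cycle} and the maximality of $\nu_r$, the submarket $X^\circ$ has no cycle of length at most $t$. Define $N^s(Q)$ and $F^s(Q)$ for $Q\in\cP^L$ by \eqref{eq:N}, choosing recursively
\[
E^s=X^+\cap\Gamma^\sigma(F^s(P)).
\]
The sets $E^s$ are computed at $P$ and do not vary with $Q$. By induction, $E^s$ and $N^s(Q)$ increase with $s$, and $F^s(Q)$ decreases.

\claim{1} If $Q$ differs from $P$ for at most $t$ doctors and $s<t$, then $|F^s(Q)\triangle F^s(P)|\le\sigma$.

\pclaim{1} Call this number $\delta_s$. Clearly $\delta_0\le2Lt$. Since $F^{s+1}(Q)\subseteq F^s(Q)$,
\[
N^{s+1}(Q)\cap F^{s+1}(Q)\subseteq E^s\cup C_H(X^\circ\cap F^s(Q))\subseteq N^{s+1}(Q).
\]
By \eqref{eq:irrelevant}, the offers $F^{s+1}(Q)$ may be computed from the middle set, and likewise for $P$. By \eqref{eq:lipschitz}, the middle sets for $Q$ and $P$ differ in at most $2\delta_s$ contracts. Hence at most $2\delta_s$ doctors with unchanged reports change their offers, each in at most $L$ contracts. The doctors with changed reports account for at most $2Lt$ contracts. Thus $\delta_{s+1}\le2L(\delta_s+t)$, and
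\[
\delta_s\le t\sum_{j=1}^{s+1}(2L)^j\le t(2L)^{s+2}\le\sigma .
\]
\done

\claim{2} If $s\le t$ and $Q$ differs from $P$ for at most $t-s$ doctors, none of them in $U$, then $N^s(Q)\subseteq M^s(Q)$.

\pclaim{2} This is trivial for $s=0$. Assume it for some $s<t$. Let $Q$ satisfy the hypothesis for $s+1$, and let $x\in N^{s+1}(Q)$. Then $d=x_D\notin U$. For any $Q'=Q^{d,B}$ with $x\in B$, the induction hypothesis gives $O^s(Q')\subseteq F^s(Q')$. It therefore suffices to prove $x\in\Gamma(F^s(Q'))$.

If $x\in X^+$, then $x\in\Gamma^\sigma(F^s(P))$, and Claim 1 gives the conclusion. If $x\in X^\circ$, then Lemma~\ref{lem:local} gives $x\in N^{s+1}(Q')$, so $x\in\Gamma(X^\circ\cap F^s(Q'))$. Hospital $x_H$ is not closed, and the doctors in $U$ report as at $P$. Hence all offers to $x_H$ in $F^s(Q')$ lie in $X^\circ$, and the conclusion follows again. \done

From now on all sets are evaluated at $P$, and $A=A(P)$. Claim 2 gives $N^s\subseteq M^s$ and $O^s\subseteq F^s$ for $s\le t$. Put
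\[
\beta=\frac{\sigma|A|}{K}+\bigl(L+K(L+1)\bigr)r\nu_r,\qquad e_s=|C_H(O^s)\setminus N^{s+1}|.
\]

\claim{3} $e_s\le(2L)^s\beta$ for $s<t$.

\pclaim{3} A contract in $C_H(F^s)\setminus N^{s+1}$ names a doctor in $U$, names a closed hospital, or is held back at a large hospital. There are at most $Lr\nu_r$ of the first kind and $K(L+1)r\nu_r$ of the second. By \eqref{eq:hold}, there are at most $\sigma|A|/K$ of the third. Thus $|C_H(F^s)\setminus N^{s+1}|\le\beta$, and \eqref{eq:lipschitz} gives
\[
e_s\le\beta+|F^s\setminus O^s|.
\]
Since $F^0=O^0$, we have $e_0\le\beta$. Suppose that doctor $i$ has no contract in $C_H(O^s)\setminus N^{s+1}$. By Lemma~\ref{lem:menus}(b),
\[
(M^{s+1}\cap O^{s+1})_i\subseteq C_H(O^s)_i\subseteq N^{s+1}.
\]
Her offers in $O^{s+1}$ may be computed from the first set, by \eqref{eq:irrelevant}. Offers decrease as the menu grows, so $F^{s+1}_i\subseteq O^{s+1}$. Hence $|F^{s+1}\setminus O^{s+1}|\le Le_s$. This gives $e_{s+1}\le\beta+Le_s$, and the claim follows. \done

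Since $N^{s+1}\subseteq M^{s+1}$ for $s<t$, formula \eqref{eq:I} gives
\[
I(P,\Phi^s(P))\le e_s+|A\cap(M^{s+1}\setminus M^s)|.
\]
The average over $s<t$ is at most $(2L)^t\beta+|A|/t$. By the choice of $K$, this equals $2|A|/t+c\nu_r$ with $c=(2L)^t(L+K(L+1))r$.

\medskip
\textit{Bounded markets.} We may assume $\Delta\ge2$. Two doctors are neighbors if they have contracts with a common hospital. Let $D(d,\rho)$ be the set of doctors within $\rho$ such steps of $d$. Let $X(d,\rho)$ contain all contracts of all hospitals that have a contract with a doctor in $D(d,\rho)$. Both sets have at most $b(\rho)=\Delta^{2\rho+2}$ elements. Fix $P$ and write $V^s=O^s(P)\setminus M^s(P)$. These sets decrease with $s$.

\claim{4} Suppose that $X(d,s+1)$ is not an obstruction, and put $s'=b(s+1)$. Then no contract of $d$ in $C_H(O^s(P))$ belongs to $V^{s'}$.

\pclaim{4} Let $x\in C_H(O^s(P))_d$ and suppose $x\in O^{s'}(P)$. We show that $x\in M^{s'}(P)$. Put $W=D(d,s+1)$ and $X'=X(d,s+1)$. Obtain $\bar P$ from $P$ by making each doctor $i\notin W$ rigid with set $A(P)_i$. Repeated use of Lemma~\ref{lem:menus}(a) gives $x\in O^{s'}(\bar P)$ and $M^{s'}(\bar P)\subseteq M^{s'}(P)$.

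By induction on $j$, a doctor's menu in $M^j$ depends only on the reports of doctors within $j$ steps of her. Hence $O^s(P)$ and $O^s(\bar P)$ agree at $x_H$. Since $s'\ge s$, we get $x\in\Gamma(O^s(\bar P))\subseteq\Gamma(O^{s'}(\bar P))$. Thus $x\in C_H(O^{s'}(\bar P))$.

Now consider all profiles at which the doctors outside $W$ are rigid. For every $j$, the menus $M^j$ of doctors in $W$ and the offers $O^j\cap X'$ coincide with those computed in the submarket $X'$. This follows by induction on $j$, because $X'$ contains every contract at every hospital of a doctor in $W$, and the offers of the other doctors do not depend on their menus.

The submarket has at most $s'$ doctors and has a stable and strategy-proof mechanism. By Lemma~\ref{lem:menus}(c) and Theorem~\ref{thm:mech}(c), its own $\Phi^{s'}$ is stable. Formula \eqref{eq:I} in the submarket now gives $x\in M^{s'}(\bar P)\subseteq M^{s'}(P)$. \done

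Set $s_1=0$, $s_{j+1}=b(s_j+1)$, $r=s_{t+1}$ and $\rho=s_t+1$. Call $d$ \emph{bad} if $X(d,s_j+1)$ is an obstruction for some $j\le t$. This obstruction has at most $r$ contracts and lies in $X(d,\rho)$. The obstructions of two bad doctors more than $2\rho+2$ steps apart name no common agent. A greedy selection therefore shows that there are at most $b(2\rho+2)\nu_r$ bad doctors.

A contract counted in $I(P,\Phi^{s_j}(P))$ lies in $C_H(O^{s_j}(P))\cap V^{s_j}$. If its doctor is not bad, Claim 4 shows that it is counted for no later $j$. The average instability is thus at most $|A(P)|/t+\Delta\,b(2\rho+2)\nu_r$.
\end{proof}

Consider a sequence of markets indexed by the number $n\to\infty$ of doctors. A sequence of random mechanisms $\psi$ on $\cP^L$ is \textbf{asymptotically stable} if
\[
\max_{P\in\cP^L}\mathbb E\,I(P,\psi(P))=o(n).
\]

\begin{theorem}[Characterization]\label{thm:main}
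Suppose that the markets in the sequence are all responsive, or all $\Delta$-bounded for a fixed $\Delta$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every finite $L$, some sequence of strategy-proof random mechanisms on $\cP^L$ is asymptotically stable.
\item For every $r$, $\nu_r=o(n)$.
\item For every finite $L$, some sequence of report-independent lotteries over $\Phi^0,\dots,\Phi^n$ is asymptotically stable on $\cP^L$.
\end{enumerate}
If these statements hold and hospitals are size monotone, then for every finite $L$ the deterministic mechanism $\Phi$ has instability $o(n)$ uniformly over the size-monotone profiles in $\cP^L$.
\end{theorem}

\begin{proof}
Statement (i) implies (ii) by Theorem~\ref{thm:lower} with $L=r$. Statement (iii) implies (i) by Theorem~\ref{thm:mech}(a).

Assume (ii) and fix $L$. Let $v_n$ be the least worst-case expected instability of a lottery over $\Phi^0,\dots,\Phi^n$. Recall that $\Phi^s=\Phi^n$ for $s\ge n$ and that $|A(P)|\le Ln$. For each $t$, Theorem~\ref{thm:upper} gives $v_n\le2Ln/t+c\nu_r$, with $c$ and $r$ independent of $n$. Hence $\limsup v_n/n\le2L/t$ for every $t$, which proves (iii). The last assertion follows from Remark~\ref{rem:size}.
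\end{proof}

In particular, all three statements hold for responsive markets whose smallest capacity tends to infinity, however slowly, with any number of hospitals and any rankings. They fail for the unit-capacity markets of Example~\ref{ex:three}, although no stable mechanism is obviously manipulable there \citep[Theorem~6]{AMP}.

\subsection{Strategy-Proofness under Unitary Preferences}

A doctor's preference is \textbf{unitary} if she never chooses two contracts with the same hospital. On the full domain, disjoint copies of Example~\ref{ex:one} force linear instability even though the partner graph is a forest. Under unitary preferences and size-monotone hospitals, only cycles of the partner graph matter.

We use one published result. If each doctor can sign at most one contract and hospitals are substitutable and size monotone, then doctor-proposing deferred acceptance is strategy-proof. This is due to \citet{hm05}; \citet{hk12} allow hospitals to choose several contracts with one doctor.

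\begin{theorem}\label{thm:unitary}
Suppose that hospitals are size monotone and that the partner graph has no cycle with at most $t$ doctors. On the unitary substitutable domain, some lottery over quasi-stable and strategy-proof mechanisms has expected instability at most $|A(P)|/t$ at every $P$. If the partner graph is a forest, this domain admits a stable and strategy-proof mechanism.
\end{theorem}

\begin{proof}
Fix a unitary profile $P$. Order the contracts of each doctor--hospital pair by the doctor's ranking of singletons. Below, ``better'' always compares contracts of the same pair. Define
\[
\Lambda(M)=\{y:\ y\in C_{y_D}((M\setminus X_{y_H})\cup\{y\})\}.
\]
This map is decreasing, and $\Lambda(\varnothing)=A(P)$.

\claim{1} We have $y\in O(P,M)$ if and only if $y\in\Lambda(M)$ and $M$ has no contract better than $y$. Moreover, $\Lambda(M)$ contains every contract better than one of its elements.

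\pclaim{1} By unitarity and substitutability, a doctor never chooses a contract when a better one is available. If $M$ has no contract better than $y$, consistency lets us delete the other contracts of that pair from $M\cup\{y\}$. This proves the first statement.

For the second, let $z$ be better than $y\in\Lambda(M)$, and put $M'=M\setminus X_{y_H}$. The doctor does not choose $y$ from $M'\cup\{y,z\}$. She must then choose $z$, since otherwise consistency would exclude $y$ from her choice from $M'\cup\{y\}$. By substitutability, $z\in\Lambda(M)$. \done

Given $\Lambda=\Lambda(M)$, run unit-demand deferred acceptance separately at each hospital, with each doctor listing her contracts in $\Lambda$ at that hospital. Let $Z(\Lambda)$ be the union of the outcomes and $F(\Lambda)$ the set of all offers made. Then $Z(\Lambda)=C_H(F(\Lambda))$, and $F(\Lambda)$ consists of those $y\in\Lambda$ for which $Z(\Lambda)$ has no better contract.

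Let $\mu(\Lambda)$ be the set of contracts $x$ that are signed when the list of $x_D$ at $x_H$ is replaced by $x$ alone. By the cited result, $Z(\Lambda)$ assigns each pair its best contract in $\Lambda\cap\mu(\Lambda)$, or nothing if there is none. Indeed, a doctor who accepts only her assigned contract must still receive it, and no doctor gains by listing a single contract.

Shortening lists from the bottom only removes offers. By induction along the shorter run, each of its offers is also made in the longer run, and by substitutability so is each of its rejections. Hence $\mu$ is decreasing.

Set $N^0=\varnothing$, $\Lambda^s=\Lambda(N^s)$, $N^{s+1}=\mu(\Lambda^s)$ and $Y^s=C_D(N^{s+1})$. The sets $\Lambda^s$ decrease. By Claim 1 and the description of $Z$ and $F$,
\[
O(P,Y^s)=O(P,N^{s+1})=F(\Lambda^s)\cap\Lambda^{s+1},\qquad Y^s=Z(\Lambda^s)\cap\Lambda^{s+1}.
\]
Substitutability now shows that $Y^s$ is individually rational and quasi-stable. Size monotonicity gives
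\[
I(P,Y^s)\le|Z(\Lambda^s)|-|Y^s|\le|\Lambda^s\setminus\Lambda^{s+1}|.
\]
The average over $s<t$ is at most $|A(P)|/t$.

It remains to check incentives. The part of $N^{s+1}$ for the pair $(d,h)$ depends only on the reports of the other doctors adjacent to $h$, and on their parts of $N^s$ at hospitals other than $h$. If $N^{s+1}_d$ depended on $P_d$, tracing back would give a walk from $d$ to $d$ with at most $2(s+1)$ edges that never uses an edge twice in succession. This walk would contain a graph cycle with at most $s+1$ doctors. Hence $P\mapsto Y^s$ is a menu mechanism for $s<t$, and the uniform lottery over these mechanisms proves the first assertion.

In a forest we may take $s=|X|$. Then $\Lambda^s=\Lambda^{s+1}$ at every profile, so $Y^s$ is stable.
\end{proof}

\section{Final Remarks}\label{sec:final}

Table~\ref{tab:results} collects the guarantees.

\begin{table}[ht]
\centering\small
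\begin{tabular}{p{.45\linewidth}p{.19\linewidth}p{.26\linewidth}}
\toprule
Market & Doctors & Instability\\
\midrule
Has a stable, strategy-proof mechanism & Substitutable & $0$\\
Responsive or $\Delta$-bounded & Bounded lists & $o(n)$ for all $L$ iff $\nu_r=o(n)$ for all $r$\\
No cycle of length at most $t$ & Substitutable & $|A|/t$, optimal order\\
Responsive, capacities at least $q$ & Size monotone & $3\sqrt{k/q}\,|A|$\\
Sparse random partner graph & Substitutable & $O(n/\log n)$\\
Size monotone, no graph cycle with at most $t$ doctors & Unitary & $|A|/t$\\
\bottomrule
\end{tabular}
\caption{Instability attainable with exact strategy-proofness.}\label{tab:results}
\end{table}

The results concern doctors' incentives only. They measure instability rather than welfare: doctors weakly prefer truthful deferred acceptance to $\Phi$, and $\Phi$ need not be close to that particular stable allocation. For fixed $s$ and $L$, the mechanism $\Phi^s$ can be computed with polynomially many evaluations of choice functions. However, the constants in Theorem~\ref{thm:upper} are large, and we do not claim that $\Phi$ can be computed efficiently.

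Theorem~\ref{thm:main} does not extend as stated to all substitutable markets. Merging the hospitals of $n$ copies of Example~\ref{ex:one} into one hospital with independent departments gives $\nu_r\le1$, yet the loss remains linear. A characterization for large hospitals that are not responsive would need another way to count obstructions. It also remains open to find the corresponding necessary and sufficient condition on the unitary domain, and for lists whose length grows with the market.

\begin{thebibliography}{99}\small
\bibitem[Allman et al.(2025)]{aasy25} Allman, M., I. Ashlagi, A. Saberi, and S. H. Yu (2025): ``From signaling to interviews in random matching markets,'' arXiv:2501.14159.
\bibitem[Arribillaga et al.(2026)]{AMP} Arribillaga, R. P., B. Millan, and E. Pepa Risma (2026): ``Contractual structure and obvious manipulation in many-to-many matching,'' arXiv:2611.17029.
\bibitem[Azevedo and Budish(2019)]{ab19} Azevedo, E. M. and E. Budish (2019): ``Strategy-proofness in the large,'' \emph{Review of Economic Studies}, 86, 81--116.
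\bibitem[Blum et al.(1997)]{brr97} Blum, Y., A. E. Roth, and U. G. Rothblum (1997): ``Vacancy chains and equilibration in senior-level labor markets,'' \emph{Journal of Economic Theory}, 76, 362--411.
\bibitem[Bonifacio et al.(2024)]{bonifacio24} Bonifacio, A. G., N. Gui\~naz\'u, N. Juarez, P. Neme, and J. Oviedo (2024): ``The lattice of envy-free many-to-many matchings with contracts,'' \emph{Theory and Decision}, 96, 113--134.
\bibitem[Ergin(2002)]{ergin02} Ergin, H. I. (2002): ``Efficient resource allocation on the basis of priorities,'' \emph{Econometrica}, 70, 2489--2497.
\bibitem[Fleiner(2003)]{fleiner03} Fleiner, T. (2003): ``A fixed-point approach to stable matchings and some applications,'' \emph{Mathematics of Operations Research}, 28, 103--126.
\bibitem[Flor\'een et al.(2010)]{fkps10} Flor\'een, P., P. Kaski, V. Polishchuk, and J. Suomela (2010): ``Almost stable matchings by truncating the Gale--Shapley algorithm,'' \emph{Algorithmica}, 58, 102--118.
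\bibitem[Hammond(1979)]{hammond79} Hammond, P. J. (1979): ``Straightforward individual incentive compatibility in large economies,'' \emph{Review of Economic Studies}, 46, 263--282.
\bibitem[Hassidim et al.(2013)]{hmv13} Hassidim, A., Y. Mansour, and S. Vardi (2013): ``Local computation mechanism design,'' arXiv:1311.3939.
\bibitem[Hatfield and Kominers(2012)]{hk12} Hatfield, J. W. and S. D. Kominers (2012): ``Matching in networks with bilateral contracts,'' \emph{American Economic Journal: Microeconomics}, 4, 176--208.
\bibitem[Hatfield and Kominers(2017)]{hk17} Hatfield, J. W. and S. D. Kominers (2017): ``Contract design and stability in many-to-many matching,'' \emph{Games and Economic Behavior}, 101, 78--97.
\bibitem[Hatfield and Milgrom(2005)]{hm05} Hatfield, J. W. and P. R. Milgrom (2005): ``Matching with contracts,'' \emph{American Economic Review}, 95, 913--935.
\bibitem[Hirata and Kasuya(2017)]{hirata17} Hirata, D. and Y. Kasuya (2017): ``On stable and strategy-proof rules in matching markets with contracts,'' \emph{Journal of Economic Theory}, 168, 27--43.
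\bibitem[Immorlica and Mahdian(2005)]{im05} Immorlica, N. and M. Mahdian (2005): ``Marriage, honesty, and stability,'' \emph{Proceedings of SODA}, 53--62.
\bibitem[Kannan et al.(2015)]{kmrw15} Kannan, S., J. Morgenstern, A. Roth, and Z. S. Wu (2015): ``Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy),'' \emph{Proceedings of SODA}; arXiv:1407.2640.
\bibitem[Kojima(2013)]{kojima13} Kojima, F. (2013): ``Efficient resource allocation under multi-unit demand,'' \emph{Games and Economic Behavior}, 82, 1--14.
\bibitem[Kojima and Pathak(2009)]{kp09} Kojima, F. and P. A. Pathak (2009): ``Incentives and stability in large two-sided matching markets,'' \emph{American Economic Review}, 99, 608--627.
\bibitem[Romero-Medina and Triossi(2021)]{rmt21} Romero-Medina, A. and M. Triossi (2021): ``Two-sided strategy-proofness in many-to-many matching markets,'' \emph{International Journal of Game Theory}, 50, 105--118.
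\bibitem[Roth(1985)]{roth85} Roth, A. E. (1985): ``The college admissions problem is not equivalent to the marriage problem,'' \emph{Journal of Economic Theory}, 36, 277--288.
\bibitem[Troyan and Morrill(2020)]{tm20} Troyan, P. and T. Morrill (2020): ``Obvious manipulations,'' \emph{Journal of Economic Theory}, 185, 104970.
\bibitem[Weitz(2006)]{weitz06} Weitz, D. (2006): ``Counting independent sets up to the tree threshold,'' \emph{Proceedings of STOC}, 140--149.
\end{thebibliography}
\end{document}
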